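# Semidualizing complexes and embedding codepth: a sharp bound, and rings with many semidualizing modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasseh and Sather-Wagstaff proved that a local ring has only trivial semidualizing complexes if it is Golod or has embedding codepth $c\le 3$. We extend this to every codepth: an independent family of semidualizing complexes has at most $\lfloor c/2\rfloor$ members, and this is sharp for every $c$. We also give one condition on Koszul homology, in the single degree $c-2$, that forces all semidualizing complexes to be trivial and covers both cases of their theorem. In contrast, the total number of semidualizing modules is unbounded in codepth $6$. Finally, every positive even number is the number of semidualizing complexes of some artinian local ring, so this number need not be a power of $2$.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring of embedding codepth $c=\operatorname{edim}R-\operatorname{depth}R$. Complexes are indexed homologically. A complex is *finite* if its total homology is finitely generated. We write $X\sim Y$ if $X\simeq\Sigma^iY$ in the derived category for some $i$.

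A finite complex $C$ is *semidualizing* if the homothety $R\to\mathbf R\mathrm{Hom}_R(C,C)$ is an isomorphism. It is *trivial* if $C\sim R$ or $C$ is dualizing. The set $\mathfrak S(R)$ of semidualizing complexes modulo $\sim$ is finite [NS2].

For complexes $X_1,\dots,X_n$ and $\Lambda\subseteq\{1,\dots,n\}$, let $X_\Lambda$ be the derived tensor product of the $X_i$ with $i\in\Lambda$, with $X_\emptyset=R$. The following notions go back to Gerko [Ge].

* Finite complexes $M_1,\dots,M_\ell$ are **Tor-independent** if every $M_\Lambda$ has bounded homology.
* Semidualizing complexes $B_1,\dots,B_n$ are **independent** if $B_i\not\sim R$ for all $i$ and every $B_\Lambda$ is semidualizing.

If $D$ is dualizing and $C$ is a nontrivial semidualizing complex, then $C$ and $\mathbf R\mathrm{Hom}_R(C,D)$ form an independent pair.

### Previously known results

Nasseh and Sather-Wagstaff [NS1] proved that all semidualizing complexes are trivial if $R$ is Golod or $c\le3$. Their proof uses the classification of Koszul homology algebras in codepth at most $3$. The conclusion fails for $c=4$.

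Avramov, Iyengar, Nasseh and Sather-Wagstaff [AINS] obtained the same conclusion for more rings. These include rings one link from a complete intersection, Cohen–Macaulay almost complete intersections of codepth $4$ containing $\frac12$, and Cohen–Macaulay rings of small multiplicity. They also treat quotients of such rings by regular sequences.

For arbitrary codepth, Altmann and Sather-Wagstaff [AS] proved that $\ell\le c$ for any $\ell$ non-free modules whose derived subproducts are all concentrated in degree $0$. This follows Gerko's theorem that $\mathfrak m^\ell\neq0$ in the artinian case [Ge, Theorem 4.5]. It gives $n\le c$ for independent semidualizing modules, which is the best bound in terms of codepth that I know of. It is too weak to recover [NS1].

Sather-Wagstaff bounded chains of semidualizing complexes in terms of Bass numbers [SW1]. The question of whether $|\mathfrak S(R)|$ is always a power of $2$ is studied in [SW2].

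### New results

Let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$. Put $H=\mathrm H(K)$ and $J=\ker(K\to k)$. For $\ell\geq1$ define
$$H^{[\ell]}=\operatorname{Im}\Big(\mathrm H\big(\underbrace{J\otimes^{\mathbf L}_K\cdots\otimes^{\mathbf L}_KJ}_{\ell}\big)\longrightarrow H\Big),$$
where the map is induced by multiplication, and put $H^{[0]}=H$. This is a derived version of the ideal $(H_{\ge1})^\ell$.

For a nonzero finite complex $X$ whose minimal free resolution $F$ begins in degree $i$, put $b(X)=\operatorname{rank}F_{i+1}$.

**Theorem A.** *Let $n,\ell\ge0$. Let $B_1,\dots,B_n$ be finite complexes, with $B_i\not\sim R$, whose derived tensor product is semidualizing. Let $M_1,\dots,M_\ell$ be Tor-independent finite complexes of infinite projective dimension. Then*
$$\dim_kH^{[\ell]}_{c-n}\ \ge\ b(B_1)\cdots b(B_n)\ \ge\ 1,\qquad\text{and consequently}\qquad n+\ell\le c .$$

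No relation between the two families is assumed.

A semidualizing complex $C$ is *$C'$-reflexive* if $\mathbf R\mathrm{Hom}_R(C,C')$ is finite and the biduality map of $C$ with respect to $C'$ is an isomorphism. A *chain of length $n$* is a sequence of semidualizing complexes $C_0,\dots,C_n$ in which $C_{i-1}$ is $C_i$-reflexive and $C_{i-1}\not\sim C_i$ for each $i$.

**Corollary B.**

1. *An independent family of semidualizing complexes has at most $\lfloor c/2\rfloor$ members. This is sharp for every $c$.*
2. *If $H^{[2]}_{c-2}=0$, then every semidualizing complex is trivial. The hypothesis holds in each of these cases:*
   * *$c\le3$;*
   * *$R$ is Golod;*
   * *$c=4$ and $H_1H_1=0$;*
   * *$c=5$ and $H_1H_2=0$.*
3. *Every chain has length at most $\max\{\lfloor c/2\rfloor,\,c-3\}$. It has length at most $\lfloor c/2\rfloor$ if $c\le6$, or if reflexivity is transitive on $\mathfrak S(R)$.*

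Part (2) contains the theorem of [NS1], and its proof uses no classification of Koszul homology algebras.

One might hope to extend [NS1] by bounding $|\mathfrak S(R)|$ itself in terms of $c$. This is impossible.

**Theorem C.** *For every field $k$ and every $n$, there is an artinian local $k$-algebra of embedding dimension $6$ with at least $2^n$ pairwise non-isomorphic semidualizing modules.*

**Theorem D.** *As $R$ ranges over local rings with a dualizing complex, the values of $|\mathfrak S(R)|$ are exactly $1$ and the positive even integers. Each value is attained by an artinian algebra over any given field. For example,*
$$k[x_1,y_1,x_2,y_2,z]\big/\big((x_1,y_1)^2+(x_2,y_2)^2+(z^2,\ z(x_1-x_2),\ z(y_1-y_2))\big)$$
*has codepth $5$ and exactly six semidualizing complexes up to shift.*

Thus the power-of-two question has a negative answer.

Two questions are not settled here: whether $|\mathfrak S(R)|$ is bounded in codepths $4$ and $5$, and whether the bound $\lfloor c/2\rfloor$ holds for all chains when $c\ge7$.

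## 2. Preliminaries

A complex $X$ with bounded below, degreewise finitely generated homology has a minimal free resolution. Its Poincaré series $P_X(t)$ records the ranks in that resolution. Tensor products of minimal complexes are minimal, so $P_{X\otimes^{\mathbf L}Y}=P_XP_Y$. In particular, for such complexes, $X\otimes^{\mathbf L}_RY\simeq0$ forces $X\simeq0$ or $Y\simeq0$. We call this *Nakayama's lemma*. Also, $X\sim R$ if and only if $P_X$ is a power of $t$.

We use the following standard facts; see [Ch], [Ge, §3] and the survey in [SW1].

**(F1)** Let $C,C'$ be semidualizing, with $C$ being $C'$-reflexive. Then $\mathbf R\mathrm{Hom}_R(C,C')$ is semidualizing and $C'$-reflexive, and the evaluation map $C\otimes^{\mathbf L}_R\mathbf R\mathrm{Hom}_R(C,C')\to C'$ is an isomorphism. This applies to every semidualizing $C$ when $C'=D$ is dualizing. In that case we write $C^\dagger=\mathbf R\mathrm{Hom}_R(C,D)$.

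**(F2)** Flat local base change preserves semidualizing complexes and reflexivity. A complete local ring has a dualizing complex. A finite complex is dualizing if and only if its completion is.

**(F3)** A semidualizing complex of finite projective dimension is a shift of $R$. Over an artinian ring, every semidualizing complex is a shift of a module.

We write $\mathcal D(K)$ for the derived category of DG $K$-modules. Recall that $H_0=k$ and that the top nonzero degree of $H$ is $c$. Since $K$ is non-negatively graded, we have
$$\inf\mathrm H(X\otimes^{\mathbf L}_KY)\ge\inf\mathrm H(X)+\inf\mathrm H(Y),\tag{2.1}$$
$$\operatorname{Hom}_{\mathcal D(K)}(\Sigma^pk,Y)=0\quad\text{for }p>\sup\mathrm H(Y).\tag{2.2}$$

**Lemma 2.1.**

1. *$H^{[\ell]}_i=0$ for $i<\ell$.*
2. *$H^{[2]}_2\subseteq H_1H_1$ and $H^{[2]}_3\subseteq H_1H_2$.*
3. *If $R$ is Golod, then $H^{[2]}=0$.*

*Proof.* (1) We have $\mathrm H(J)=H_{\ge1}$. Apply (2.1).

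(2) Choose cycles representing bases of $H_1$ and $H_2$. They define a morphism $f\colon L\to J$, where $L$ is a direct sum of copies of $\Sigma K$ and $\Sigma^2K$. The map $\mathrm H_i(f)$ is bijective for $i\le1$ and surjective for $i=2$. So the cone of $f$ has homology only in degrees $\ge3$.

By (2.1), the cones of $L\otimes^{\mathbf L}_K f$ and $f\otimes^{\mathbf L}_K J$ have homology only in degrees $\ge4$. Hence $\mathrm H_i(L\otimes_KL)\to\mathrm H_i(J\otimes^{\mathbf L}_KJ)$ is surjective for $i\le3$. The DG module $L\otimes_KL$ is free on a basis of cycles, and these map to products of the chosen cycles in $K$. The image of $\mathrm H(L\otimes_KL)$ in $H$ therefore lies in $(H_{\ge1})^2$.

(3) For a Golod ring, $K$ is linked by quasi-isomorphisms of DG algebras to a trivial extension $k\ltimes W$, where $W$ is a positively graded vector space with zero differential ([Av]; see also [NS1, Remark 4.2]). Under the resulting equivalence of derived categories, $J$ corresponds to $W$. So $J$ is a direct sum of shifts of $k$ in $\mathcal D(K)$.

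The natural map $X\to k\otimes^{\mathbf L}_KX$ is a split monomorphism for $X=k$, and hence for $X=J$. The first map in the triangle $J\otimes^{\mathbf L}_KJ\to J\to k\otimes^{\mathbf L}_KJ\to$ is therefore zero. ∎

## 3. Proofs of Theorem A and Corollary B

Let $\mathrm{Soc}_d\subseteq H_d$ be the subspace spanned by the images in homology of all morphisms $\Sigma^dk\to K$ in $\mathcal D(K)$. The proof has two parts. A factorization of a semidualizing complex produces nonzero elements of $\mathrm{Soc}_{c-n}$. A Tor-independent family forces all such elements into $H^{[\ell]}$.

### 3.1. Factorizations produce socle classes

Let $E$ be the injective hull of $k$, and put $(-)^\vee=\operatorname{Hom}_R(-,E)$.

**Lemma 3.1.** *Let $F$ be a minimal free resolution of a dualizing complex, beginning in degree $0$. Then $(K\otimes_RF)^\vee\simeq\Sigma^{-c}K$ in $\mathcal D(K)$.*

*Proof.* The minimal injective resolution of a dualizing complex is bounded and contains exactly one copy of $E$. So for a suitable $g$, the minimal injective resolution $I$ of $\Sigma^gF$ has $\mathfrak m$-torsion subcomplex equal to $E$ in degree $0$.

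The quotient $I/E$ is a bounded complex of direct sums of modules $E(R/\mathfrak p)$ with $\mathfrak p\ne\mathfrak m$. Hence $\operatorname{Hom}_R(K,I/E)$ is acyclic, and so is $\operatorname{Hom}_R(F,\operatorname{Hom}_R(K,I/E))$. This gives the first of the following quasi-isomorphisms of DG $K$-modules:
$$(K\otimes_R F)^\vee\xrightarrow{\ \simeq\ }\operatorname{Hom}_R(K\otimes_R F,I)\cong\operatorname{Hom}_R(K,\operatorname{Hom}_R(F,I))\xleftarrow{\ \simeq\ }\operatorname{Hom}_R(K,\Sigma^gR).$$
The second is induced by the homothety.

By self-duality of the Koszul complex, the last module is a shift of $K$. Since $\inf \mathrm H(K\otimes_RF)=0$, the top homology of $(K\otimes_RF)^\vee$ is in degree $0$. The shift is therefore $-c$. ∎

**Proposition 3.2.** *Suppose $R$ has a dualizing complex, and let $B_1,\dots,B_n$ be as in Theorem A. Then $\dim_k\mathrm{Soc}_{c-n}\ge\prod_i b(B_i)\ge1$.*

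*Proof.* Let $C$ be the derived tensor product of the $B_i$. Let $F^i$ and $F'$ be minimal free resolutions of $B_i$ and $C^\dagger$, shifted to begin in degree $0$.

The complex $C$ is indecomposable, since its endomorphism ring is $R$. By Nakayama's lemma, each $B_i$ is indecomposable. If $F^i_1=0$, then $F^i=F^i_0\oplus F^i_{\ge2}$ as complexes. This forces $F^i=R$, which is excluded. Thus $b(B_i)\ge1$.

By (F1), the complex $F=F^1\otimes_R\cdots\otimes_RF^n\otimes_RF'$ is a minimal free resolution of a dualizing complex. It begins in degree $0$. Since $k\otimes_RF$ has zero differential, the augmentation of $K$ and projection onto degree $n$ give a morphism of DG $K$-modules
$$\pi\colon K\otimes_RF\longrightarrow\Sigma^n(k\otimes_RF_n).$$

We bound the rank of $\mathrm H_n(\pi)$ from below. Let $e_j$ be the basis elements of $K_1$, so that the elements $x_j=\partial e_j$ generate $\mathfrak m$. For a basis element $v$ of $F^i_1$, minimality lets us write $\partial v=\sum_jx_jw_j$ with $w_j\in F^i_0$. Then
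$$z(v)=1\otimes v-\sum_je_j\otimes w_j$$
is a cycle of degree $1$ in $K\otimes_RF^i$.

Fix a basis element $w$ of $F'_0$, and identify
$$K\otimes_RF=(K\otimes_RF^1)\otimes_K\cdots\otimes_K(K\otimes_RF^n)\otimes_K(K\otimes_RF').$$
For basis elements $v_i\in F^i_1$, the map $\pi$ sends the cycle $z(v_1)\otimes\cdots\otimes z(v_n)\otimes(1\otimes w)$ to the residue of $v_1\otimes\cdots\otimes v_n\otimes w$. These residues are linearly independent. Hence $\mathrm H_n(\pi)$ has rank at least $\prod_ib(B_i)$.

By Lemma 3.1, $\Sigma^c\pi^\vee$ is a morphism in $\mathcal D(K)$ from a finite direct sum of copies of $\Sigma^{c-n}k$ to $K$. Matlis duality is exact and preserves length. So the image of this morphism in $H_{c-n}$ has dimension equal to the rank of $\mathrm H_n(\pi)$. ∎

### 3.2. Tor-independence makes socle classes decomposable

The idea of tensoring syzygies of Tor-independent modules comes from [Ge] and [AS]. Here we lift morphisms out of $k$ to such tensor products.

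**Lemma 3.3.** *Let $N$ be a DG $K$-module. Let $M$ be a finite $R$-complex of infinite projective dimension such that $\mathrm H(N\otimes^{\mathbf L}_RM)$ is bounded above. Let $\sigma\colon\Sigma^dk\to N$ be a morphism in $\mathcal D(K)$.*

*Then there are a non-negatively graded complex $G$ of free $R$-modules and a chain map $\psi\colon G\to R$ such that:*

1. *$\psi(G)\subseteq\mathfrak m$;*
2. *$G$ lies in the triangulated subcategory of $\mathcal D(R)$ generated by $R$ and $M$;*
3. *$\sigma$ factors in $\mathcal D(K)$ through $N\otimes\psi\colon N\otimes_RG\to N$.*

*Proof.* Let $F$ be a minimal free resolution of $M$. Choose $a$ with $F_a\ne0$ and $d+a>\sup\mathrm H(N\otimes_RF)$. Choose a basis element $v\in F_a$ and a linear form $v^*\colon F_a\to R$ with $v^*(v)=1$.

Put $F_{\ge a}=F/F_{<a}$. The degreewise split sequence $0\to\Sigma^aF_a\to F_{\ge a}\to F_{\ge a+1}\to0$ gives a triangle in $\mathcal D(K)$,
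$$N\otimes_R\Sigma^{-1}F_{\ge a+1}\xrightarrow{N\otimes\delta}N\otimes_R\Sigma^aF_a\xrightarrow{\ \iota\ }N\otimes_RF_{\ge a}\longrightarrow,$$
where $\delta$ is induced, up to sign, by $\partial_{a+1}$.

Consider the morphism $\sigma\otimes v\colon\Sigma^{d+a}k\to N\otimes_R\Sigma^aF_a$. By minimality, $v$ gives a cycle of $k\otimes_RF$. So $\iota\circ(\sigma\otimes v)$ equals the composite
$$\Sigma^{d+a}k\xrightarrow{\ v\ }\Sigma^dk\otimes_RF\xrightarrow{\sigma\otimes F}N\otimes_RF\longrightarrow N\otimes_RF_{\ge a}.$$
By (2.2), every morphism $\Sigma^{d+a}k\to N\otimes_RF$ is zero. Thus $\iota\circ(\sigma\otimes v)=0$, and $\sigma\otimes v$ factors through $N\otimes\delta$.

Set $G=\Sigma^{-a-1}F_{\ge a+1}$ and $\psi=v^*\circ\Sigma^{-a}\delta$. Shifting the factorization and composing with $N\otimes v^*$ gives (3). Minimality of $F$ gives (1). Since $F_{<a}$ is a bounded complex of finitely generated free modules, (2) holds. ∎

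**Proposition 3.4.** *If $M_1,\dots,M_\ell$ are Tor-independent finite complexes of infinite projective dimension, then $\mathrm{Soc}_d\subseteq H^{[\ell]}_d$ for all $d$.*

*Proof.* We may assume $\ell\ge1$. Let $\sigma\colon\Sigma^dk\to K$ be a morphism. We construct maps $\psi_i\colon G_i\to R$, satisfying (1) and (2) of Lemma 3.3 for $M_i$, such that $\sigma$ factors through
$$K\otimes\psi_1\otimes\cdots\otimes\psi_i\colon\ N_i=K\otimes_RG_1\otimes_R\cdots\otimes_RG_i\longrightarrow K .$$

Start with $N_0=K$, and suppose $N_i$ has been constructed for some $i<\ell$. By (2), the module $N_i\otimes^{\mathbf L}_RM_{i+1}$ lies in the triangulated subcategory generated by the modules $K\otimes_RM_\Lambda$. It therefore has bounded homology. Apply Lemma 3.3 to a lift $\Sigma^dk\to N_i$ of $\sigma$ to obtain $\psi_{i+1}$.

Each $K\otimes_RG_i$ is semifree over $K$, so $N_\ell$ is the derived tensor product over $K$ of these modules. Each map $K\otimes\psi_i$ has image in $\mathfrak mK\subseteq J$. Hence $N_\ell\to K$ factors through $J\otimes^{\mathbf L}_K\cdots\otimes^{\mathbf L}_KJ\to K$, and so does $\sigma$. ∎

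**Proof of Theorem A.** Completion preserves the hypotheses, the number $c$ and the numbers $b(B_i)$. By flat base change it also preserves the vector spaces $H^{[\ell]}_i$. So we may assume that $R$ has a dualizing complex.

Propositions 3.2 and 3.4 give $\dim_kH^{[\ell]}_{c-n}\ge\prod_ib(B_i)\ge1$. Lemma 2.1(1) then gives $c-n\ge\ell$. ∎

### 3.3. Proof of Corollary B

For the rest of the paper, put
$$T=k[x,y]/(x,y)^2,\qquad\omega=\operatorname{Hom}_k(T,k).$$

**(1)** An independent family $B_1,\dots,B_n$ is Tor-independent, and its members have infinite projective dimension by (F3). Theorem A with $M_i=B_i$ gives $2n\le c$.

For sharpness, take $R=T^{\otimes n}\otimes_k(k[z]/(z^2))^{\otimes r}$, which has codepth $2n+r$. Let $B_i$ be the base change of $\omega$ from the $i$th copy of $T$. Each $B_\Lambda$ is a flat base change of the dualizing module of $T^{\otimes|\Lambda|}$. So the $B_i$ are independent.

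**(2)** Suppose $C$ is a nontrivial semidualizing complex. By (F2) we may assume that $R$ is complete. Then $C,C^\dagger$ is an independent pair by (F1). Theorem A with $n=\ell=2$ gives $H^{[2]}_{c-2}\ne0$. The listed cases follow from Lemma 2.1.

**(3)** We first record a cancellation property.

$(*)$ *Let $C,C'$ be as in (F1), and let $W$ have bounded below, degreewise finitely generated homology. If $C\otimes^{\mathbf L}_RW\simeq C'$, then $W\simeq\mathbf R\mathrm{Hom}_R(C,C')$.*

Indeed, by (F1) the adjoint map $W\to\mathbf R\mathrm{Hom}_R(C,C')$ becomes an isomorphism after tensoring with $C$. Its cone is then zero by Nakayama's lemma.

Let $C_0,\dots,C_n$ be a chain and put $B_i=\mathbf R\mathrm{Hom}_R(C_{i-1},C_i)$. Each $B_i$ is semidualizing and $C_i\simeq C_{i-1}\otimes^{\mathbf L}B_i$. Hence $B_i\not\sim R$, and both $B_i$ and $C_i$ have infinite projective dimension for $i\ge1$.

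For the first bound we may assume that $R$ is complete, with dualizing complex $D$. The factorization
$$D\simeq C_0\otimes^{\mathbf L}B_1\otimes^{\mathbf L}\cdots\otimes^{\mathbf L}B_n\otimes^{\mathbf L}C_n^\dagger$$
has at least $n$ factors that are not shifts of $R$. So $n+\ell\le c$ for every family $M_1,\dots,M_\ell$ as in Theorem A.

* If $n=1$, use the family $B_1$ to get $2\le c$.
* If $n=2$, use the family $C_1,B_2$ to get $4\le c$.
* If $n\ge3$, use the family $C_1,B_2,C_2^\dagger$. Its total product is $D$, and $C_1\otimes^{\mathbf L}B_2\simeq C_2$. By $(*)$, the other two pairwise products are $C_1^\dagger$ and $B_2^\dagger$. Also by $(*)$, we have $C_2^\dagger\simeq B_3\otimes^{\mathbf L}C_3^\dagger$, which has infinite projective dimension. Hence $n+3\le c$.

This proves $n\le\max\{\lfloor c/2\rfloor,c-3\}$. For $c\le6$ the maximum is $\lfloor c/2\rfloor$.

Now suppose reflexivity is transitive on $\mathfrak S(R)$, where $R$ is the original ring. We show by induction on $i$ that $B_\Lambda$ is semidualizing and $C_i$-reflexive for all $\Lambda\subseteq\{1,\dots,i\}$. The case $i=0$ is clear.

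Given such a $\Lambda$, put $V=\mathbf R\mathrm{Hom}_R(B_\Lambda,C_i)$. By (F1) and transitivity, both $B_\Lambda$ and $V$ are semidualizing and $C_{i+1}$-reflexive. We have $V\otimes^{\mathbf L}(B_\Lambda\otimes^{\mathbf L}B_{i+1})\simeq C_{i+1}$. So $(*)$ and (F1) show that $B_\Lambda\otimes^{\mathbf L}B_{i+1}$ is semidualizing and $C_{i+1}$-reflexive. This completes the induction. Thus the $B_i$ are independent, and (1) applies. ∎

## 4. Unboundedly many semidualizing modules in codepth six

The $T$-module $\omega$ has the minimal presentation matrix
$$\begin{pmatrix}y&0&x\\0&x&-y\end{pmatrix}.$$
Its first Fitting ideal is therefore $(x,y)$. Fitting ideals commute with base change, so (F2) gives the following.

**(F4)** Let $\iota\colon T\to R$ be a local homomorphism that makes $R$ a free $T$-module. Then $R\otimes_T\omega$ is a semidualizing $R$-module with two minimal generators. Its first Fitting ideal is $(\iota(x),\iota(y))R$.

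We construct a ring that is free over $T$ in many different ways. The gluing is suggested by Salter's construction of surface bundles with many fiberings [Sa].

**Proof of Theorem C.** We may assume $n\ge2$.

*Step 1: a union of surfaces.* In $Q=k[[s,t,p,q]]$, let $\mathfrak p_j=(p-s^j,\,q-t^j)$ for $1\le j\le n$. Put
$$P_j=Q/\mathfrak p_j\cong k[[s,t]],\qquad P=Q\Big/\bigcap_j\mathfrak p_j\ \subseteq\ \prod_jP_j,$$
$$u_j=\prod_{l\ne j}(p-s^l),\qquad v_j=\prod_{l\ne j}(q-t^l),\qquad\mathfrak a_j=(u_j,v_j)P .$$

The elements $u_j,v_j$ vanish in $P_l$ for $l\ne j$. So the sum $\mathfrak a=\sum_j\mathfrak a_j$ is direct, and $\mathfrak a_j\mathfrak a_l=0$ for $j\neq l$. Moreover, the surjection $P\to P_j$ maps $\mathfrak a_j$ isomorphically onto $(u_j,v_j)P_j$.

In $P_j$, the elements $u_j$ and $v_j$ are nonzero non-units of $k[[s]]$ and $k[[t]]$ respectively. Hence $P_j$ is finite and free over its power series subring $k[[u_j,v_j]]$. Every prime of $P$ contains the image of some $\mathfrak p_j$, so $P/\mathfrak a$ has finite length.

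*Step 2: the ring.* Let $I_j$ be the ideal $(x+u_j,\,y+v_j)^2$ of $T\otimes_kP$. Since $(x,y)^2=0$, we have $I_j\subseteq T\otimes_k\mathfrak a_j$. Define
$$R=(T\otimes_kP)\Big/\sum_jI_j,\qquad R_j=(T\otimes_kP_j)\big/(x+u_j,\,y+v_j)^2,\qquad L_j=(T\otimes_k\mathfrak a_j)/I_j .$$
Each $R_j$ is a quotient of $R$. By Step 1 there are exact sequences of $R$-modules
$$0\to\bigoplus_jL_j\to R\to T\otimes_k(P/\mathfrak a)\to0,\tag{4.1}$$
$$0\to L_j\to R_j\to T\otimes_k\big(P_j/(u_j,v_j)\big)\to0.\tag{4.2}$$

By base change, $R_j$ is finite and free over
$$T[[u_j,v_j]]\big/(x+u_j,\,y+v_j)^2\ \cong\ T\otimes_kT.\tag{4.3}$$
Here the first copy of $T$ is generated by $x,y$, and the second by $x+u_j,\ y+v_j$. It follows from (4.1) and (4.2) that the local ring $R$ is artinian.

The linear parts of elements of $\mathfrak p_1$ lie in $\langle p-s,q-t\rangle$, and those of $\mathfrak p_2$ lie in $\langle p,q\rangle$. These two spaces meet in zero. So all relations of $R$ lie in $(x,y,s,t,p,q)^2$, and $\operatorname{edim}R=6$.

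*Step 3: many flat maps.* For $\Lambda\subseteq\{1,\dots,n\}$, put
$$x_\Lambda=x+\sum_{j\in\Lambda}u_j,\qquad y_\Lambda=y+\sum_{j\in\Lambda}v_j .$$
Since $xy=0$ and $\mathfrak a_j\mathfrak a_l=0$ for $j\ne l$, in $R$ we have
$$x_\Lambda y_\Lambda=\sum_{j\in\Lambda}(x+u_j)(y+v_j)=0.$$
In the same way, $x_\Lambda^2=y_\Lambda^2=0$. So $x\mapsto x_\Lambda$, $y\mapsto y_\Lambda$ defines a homomorphism $\iota_\Lambda\colon T\to R$.

View (4.1) and (4.2) as sequences of $T$-modules via $\iota_\Lambda$. The right-hand terms are killed by all the $u_l$ and $v_l$, so they are free. On $R_j$, the ring $T$ acts through the second factor of (4.3) if $j\in\Lambda$, and through the first factor otherwise. So $R_j$ is free. Then (4.2) splits and $L_j$ is free. By (4.1), $R$ is free over $T$.

*Step 4: the modules are distinct.* By (F4), each $\Lambda$ gives a semidualizing module with first Fitting ideal $(x_\Lambda,y_\Lambda)R$. Suppose $j\in\Lambda\setminus\Lambda'$. The images in $R_j$ of the two Fitting ideals are extended from the distinct ideals $(x+u_j,y+v_j)$ and $(x,y)$ of the ring (4.3). They remain distinct by faithful flatness. So the $2^n$ modules are pairwise non-isomorphic. ∎

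## 5. Every even number occurs

Over a finite-dimensional local $k$-algebra $R$, write $C^*=\operatorname{Hom}_k(C,k)$. The module $R^*$ is dualizing, and $C^\dagger\simeq C^*$.

### 5.1. Semidualizing modules over trivial extensions

In this subsection $k$ is algebraically closed, $S$ is a finite-dimensional commutative local $k$-algebra, and $M\ne0$ is a finitely generated $S$-module. Grade the trivial extension $R=S\ltimes M$ by giving $S$ *weight* $0$ and $M$ weight $1$.

The next lemma is a case of the well-known principle that modules without self-extensions can be graded.

**Lemma 5.1.** *Every semidualizing $R$-module $C$ admits a grading.*

*Proof.* For $\lambda\in k^\times$, let $\alpha_\lambda$ be the automorphism $(s,m)\mapsto(s,\lambda m)$ of $R$. The $R$-module structures on the vector space $V$ underlying $C$ form an affine algebraic set. Its $\mathrm{GL}(V)$-orbits are the isomorphism classes. By Voigt's lemma [Ga, §1], a module $X$ with $\operatorname{Ext}^1_R(X,X)=0$ has an open orbit.

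Twisting $C$ by $\alpha_\lambda$ defines a morphism from $k^\times$ to this algebraic set. Every point of its image has an open orbit. Since $k^\times$ is connected, all the twists are isomorphic. So the linear algebraic group
$$\Gamma=\{(g,\lambda)\in\mathrm{GL}(V)\times k^\times:\ g(rv)=\alpha_\lambda(r)g(v)\text{ for all }r\in R,\ v\in V\}$$
maps onto $k^\times$.

A surjection of linear algebraic groups maps a maximal torus onto a maximal torus [Bo, 11.14]. Hence $\Gamma$ has a one-parameter subgroup $\mu\mapsto(g_\mu,\mu^h)$ with $h>0$. Its weight spaces $V_i$ satisfy $SV_i\subseteq V_i$ and $MV_i\subseteq V_{i+h}$. Since $C$ is indecomposable, all weights that occur are congruent modulo $h$. Reindexing gives a grading. ∎

**Proposition 5.2.** *Let $C$ be a semidualizing $R$-module. Then $C$ or $C^*$ is isomorphic to $R\otimes_SU$, where $U$ is a semidualizing $S$-module with $\operatorname{Tor}^S_{>0}(M,U)=0$.*

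*Proof.* In this proof, subscripts on $C$ and $C'$ denote weights. Grade $C$ so that its lowest weight is $0$, and let $w$ be its highest weight.

The evaluation isomorphism $C\otimes^{\mathbf L}_RC^*\simeq R^*$ preserves weights. The lowest weight of $R^*$ is $-1$. The lowest weight of $C\otimes_RC^*$ is $-w$, because $C_0\otimes_S(C_w)^*\ne0$. Thus $w=1$.

Let $C'$ be $C^*$ with all weights raised by one. Then $C$, $C'$ and $C\otimes^{\mathbf L}_RC'$ all have homology in weights $0$ and $1$ only. In the derived category of graded $R$-modules, put
$$X=\operatorname{Cone}(R\otimes^{\mathbf L}_SC_0\to C),\qquad X'=\operatorname{Cone}(R\otimes^{\mathbf L}_SC'_0\to C').$$

Both maps are isomorphisms in weight $0$, so $X$ and $X'$ have homology only in weight $1$. They therefore have graded free resolutions generated in weights $\ge1$. Hence $X\otimes^{\mathbf L}_RX'$ has homology only in weights $\ge2$.

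On the other hand, $X\otimes^{\mathbf L}_RX'$ is obtained by taking cones from the four complexes
$$C\otimes^{\mathbf L}_RC',\qquad C_0\otimes^{\mathbf L}_SC',\qquad C\otimes^{\mathbf L}_SC'_0,\qquad R\otimes^{\mathbf L}_SC_0\otimes^{\mathbf L}_SC'_0 .$$
Each of these has homology only in weights $0$ and $1$. Thus $X\otimes^{\mathbf L}_RX'\simeq0$. By Nakayama's lemma, $X\simeq0$ or $X'\simeq0$.

By symmetry, assume $X\simeq0$, and put $U=C_0$. Then $C\simeq R\otimes^{\mathbf L}_SU$, which gives $C\cong R\otimes_SU$ and $\operatorname{Tor}^S_{>0}(M,U)=0$. The weight-zero part of
$$R\simeq\mathbf R\mathrm{Hom}_R(C,C)\simeq\mathbf R\mathrm{Hom}_S(U,C)$$
is the homothety $S\to\mathbf R\mathrm{Hom}_S(U,U)$. So $U$ is semidualizing. ∎

### 5.2. The count

Let $S_N=T^{\otimes N}$, and write $x_i,y_i$ for the variables of the $i$th factor. Regard $T$ as an $S_N$-module through the multiplication map $S_N\to T$, and set
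$$R_N=S_N\ltimes T .$$
The ring displayed in Theorem D is $R_2$.

**Theorem 5.3.** *Over any field $k$, we have $|\mathfrak S(S_N)|=2^N$ for $N\geq 0$, and $|\mathfrak S(R_N)|=2N+2$ for $N\ge2$.*

*Proof.* By (F3) it suffices to count modules. All modules listed below are defined over $k$. Extension of the field preserves semidualizing modules, and it reflects isomorphism by the Noether–Deuring theorem. So, in proving that the lists are complete, we may assume $k$ is algebraically closed.

*The ring $S_N$.* For $\Lambda\subseteq\{1,\dots,N\}$, let $U_\Lambda$ be the tensor product over $k$ with $\omega$ in the positions in $\Lambda$ and $T$ in the others. It is semidualizing by (F2). It is free over the $i$th copy of $T$ exactly when $i\notin\Lambda$, so the $U_\Lambda$ are pairwise non-isomorphic.

The family $\{U_\Lambda\}$ is closed under $(-)^*$, and $S_N\cong S_{N-1}\ltimes S_{N-1}^{\oplus2}$. Proposition 5.2 and induction from $S_0=k$ show that there are no other semidualizing $S_N$-modules.

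*Upper bound for $R_N$.* The first syzygy of a finitely generated $T$-module is a $k$-vector space. So the Poincaré series of such a module has the form
$$\beta_0+\frac{\beta_1t}{1-2t}.\tag{5.1}$$
In particular, $P_\omega(t)=(2-t)/(1-2t)$.

The complex $T\otimes^{\mathbf L}_{S_N}U_\Lambda$ is the $|\Lambda|$-fold derived tensor power of $\omega$ over $T$. Its Poincaré series over $T$ is $\big((2-t)/(1-2t)\big)^{|\Lambda|}$. For $|\Lambda|\ge2$ this has a multiple pole, so it is not of the form (5.1). Thus $\operatorname{Tor}^{S_N}_{>0}(T,U_\Lambda)=0$ forces $|\Lambda|\le1$.

Put $W_i=R_N\otimes_{S_N}U_{\{i\}}$. By Proposition 5.2, every semidualizing $R_N$-module is isomorphic to one of
$$R_N,\qquad W_1,\dots,W_N,\qquad W_1^*,\dots,W_N^*,\qquad R_N^* .\tag{5.2}$$

*The modules (5.2) are semidualizing and distinct.* The ring $R_N=S_N\oplus T$ is free over the $i$th copy of $T$ in $S_N$, and $W_i$ is the base change of $\omega$ from that copy. By (F4), $W_i$ is semidualizing with first Fitting ideal $(x_i,y_i)R_N$. These ideals are distinct, since their images in $S_N$ are distinct. So the $W_i$ are pairwise non-isomorphic. Their duals $W_i^*$ are then also semidualizing and pairwise non-isomorphic.

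For $N\ge2$, the socle of $S_N$ annihilates $T$. Hence the socle of $R_N$ is $\operatorname{soc}S_N\oplus\operatorname{soc}T$, which has dimension $2^N+2$. This is the minimal number of generators of $R_N^*\cong W_i\otimes_{R_N} W_i^*$.

The four groups in (5.2) therefore have $1$, $2$, $2^{N-1}+1$ and $2^N+2$ minimal generators respectively. These numbers are distinct for $N\ge2$. So (5.2) consists of $2N+2$ pairwise non-isomorphic modules. ∎

**Proof of Theorem D.** The rings $S_0,S_1,S_2$ give the values $1,2,4$. The rings $R_N$ with $N\ge2$ give $6,8,10,\dots$.

That no other value occurs is known (see [FS] and [NS2]); we recall the argument. Suppose $R$ has a dualizing complex $D$. The set $\mathfrak S(R)$ is finite, and $\dagger$ is an involution on it. If its cardinality is odd, then $C\sim C^\dagger$ for some $C$, and so $C\otimes^{\mathbf L}_RC\sim D$.

Since $D$ has endomorphism ring $R$, the automorphism of $C\otimes^{\mathbf L}_RC$ that exchanges the factors is a scalar. It therefore acts as a scalar on $V\otimes_kV$, where $V=\mathrm H(k\otimes^{\mathbf L}_RC)$. This forces $\dim_kV=1$. Thus $C\sim R$, and so $D\sim R$. For any semidualizing $B$, the relation $B\otimes^{\mathbf L}_RB^\dagger\sim R$ now gives $B\sim R$. Hence $|\mathfrak S(R)|=1$. ∎
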